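\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\st}{{*}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{\textbf{The ``magnetic'' components of gravitational waves at all frequencies, and the smallest interferometers that isolate them}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baskaran and Grishchuk, and then Corda, divided the response of a Michelson interferometer to gravitational waves (GWs) into ``electric'' and ``magnetic'' contributions, to first order in the ratio $\eta$ of detector size to reduced wavelength. Here the division is made gauge-invariantly, at every frequency, for any network of light links between free masses at rest. The exact magnetic response function is obtained as a line integral of elementary functions. We prove that it vanishes only if all the links point at the observer, and that no finite network is purely magnetic or blind to one helicity. We then find how many masses are needed for the magnetic part to dominate at long wavelengths. Three never suffice. Four suffice only with a signal of order $\eta^{2}$. Five, on half a regular hexagon, measure the magnetic part of the curvature at order $\eta$, with exact cancellation of laser noise. To make the electric response smaller than such a signal by a factor $\eta^{p}$, at least $p+4$ masses are necessary and $2p+4$ are sufficient. The lower bound is attained for $p=1$ and $p=2$.
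\end{abstract}

\noindent PACS numbers: 04.80.Nn, 04.30.Nk, 04.25.Nx

\section{Introduction}

The arms of LIGO and Virgo are short compared with the GWs that they observe. This will no longer be true over the whole band of Cosmic Explorer or of LISA. Moreover, LISA and the triangular design of the Einstein Telescope are networks of light links rather than single Michelson interferometers. It is therefore useful to know which parts of the gravitational field a general network can measure.

Baskaran and Grishchuk \cite{BG} computed the first finite-wavelength correction to the motion of free masses and to the Michelson response, and named it, with some reservations, ``magnetic''. Corda \cite{Corda} worked out the corresponding patterns for LIGO and Virgo and compared them with the total response. His division is limited to long wavelengths, and he regards it as ambiguous beyond them. Rakhmanov, Romano and Whelan \cite{RRW} showed that the first correction is inadequate in some directions, and used the exact total response instead.

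A division which makes sense at all frequencies is the one into electric and magnetic multipoles \cite{CM,Thorne}, also called gradient and curl modes. Gair \emph{et al.} \cite[Appendix D]{Gair} applied it to interferometers, and found that a Michelson interferometer with its vertex at the origin has no curl response. Romano \emph{et al.} \cite{Romano} computed the curl response of a point-like detector displaced from the origin, one multipole at a time. There are also proposals to measure the magnetic part of the curvature directly. Frauendiener \cite{Frau} uses Sagnac loops held fixed in the laboratory, whose signal is of second order in size over wavelength. Ebadi and Rajendran \cite{ER} use the velocity-dependent force on three satellites in relative motion, in order to separate GWs from gravity gradient noise. Minimal numbers of test masses have been studied for other tasks, namely measuring the curvature with moving particles \cite{CD} and cancelling displacement noise \cite{CK}.

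In this paper the multipole division is applied to an arbitrary finite network of free masses which are at rest in the absence of the wave. Section 3 gives the magnetic response function with no expansion in frequency and no sum over multipoles, eq.~(\ref{HB}). Section 4 proves the converse of the result of \cite{Gair}, at each single frequency, and shows that purely magnetic interferometers do not exist. Section 5 bounds the magnetic response of any network of $N$ masses by its electric response, eqs.~(\ref{three}) and (\ref{main}). Section 6 constructs interferometers which attain these limits with four, five and six masses. The five-mass one turns the first-order effect, which in \cite{BG,Corda} is a small correction, into the leading signal. To our knowledge these results are new.

\section{Analysis for a local observer and an arbitrary interferometer}

We use linearized General Relativity and set the speed of light to one. The observer is at $x=0$. In the transverse-traceless (TT) gauge, a superposition of waves of frequency $\omega>0$ coming from the directions $n$ is
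\begin{equation}
h_{ij}(t,x)=\int a_{ij}(n)\,\ee^{-i\omega(t+n\cdot x)}\,d\Omega ,\label{wave}
\end{equation}
where $a(n)$ is smooth, symmetric, traceless and orthogonal to $n$. The electric and magnetic parts of the curvature,
\begin{equation}
E_{ij}=-\tfrac12\ddot h_{ij},\qquad B_{ij}=\tfrac12\varepsilon_{ikl}\partial_{k}\dot h_{lj},
\end{equation}
are gauge-invariant. The sign of $B$ is a convention.

Free masses keep constant TT coordinates $x_{1},\dots,x_{N}$. A \emph{link} is a one-way light path from one mass to another. It has length $L$, direction $u$ and midpoint $m$, and its points are $x=m+su$ with $|s|\le L/2$. The vector
\begin{equation}
J=x\times u
\end{equation}
is constant along the link, and vanishes exactly when the line of the link passes through the observer. A photon which crosses $m$ at time $t$ is delayed by \cite{RRW}
\begin{equation}
\delta T(t)=\frac12\int_{-L/2}^{L/2}u^{i}u^{j}h_{ij}(t+s,m+su)\,ds .
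\end{equation}

An \emph{interferometer} is a finite sum $S=\sum c\,\delta T$ over links, with complex weights $c$ which may depend on $\omega$. This covers Michelson and Sagnac interferometers, Fabry--Perot arms \cite{RRW} and the time-delay combinations of a static constellation \cite{TD}. With the notation $\langle f\rangle=\frac12\sum c\int\ee^{-i\omega s}f\,ds$, the signal is
\begin{equation}
S=\ee^{-i\omega t}\int a:D\,d\Omega,\qquad D(n)=\big\langle (uu)^{TT}\ee^{-i\omega n\cdot x}\big\rangle ,\label{D}
\end{equation}
where $a:D=a_{ij}D_{ij}$ and $TT$ is the transverse traceless projection with respect to $n$. The total response function to a plane wave with polarization tensor $e$ is
\begin{equation}
H(n,e)=e:D=\frac12\sum cL\,(u\cdot e\cdot u)\,\ee^{-i\omega n\cdot m}\sinc\frac{\omega L(1+n\cdot u)}{2},\label{H}
\end{equation}
with $\sinc y=(\sin y)/y$.

The laser or clock noise of a mass cancels if, at that mass,
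\begin{equation}
\sum_{\rm incoming}c\,\ee^{-i\omega L/2}=\sum_{\rm outgoing}c\,\ee^{i\omega L/2}.\label{noise}
\end{equation}
We write $T_{ab}$ for the round trip $a\to b\to a$, with weight $\ee^{i\omega L/2}$ on the way out and $\ee^{-i\omega L/2}$ on the way back. The Michelson combination $T_{ab}/\sin\omega L_{ab}-T_{ab'}/\sin\omega L_{ab'}$ satisfies (\ref{noise}), and so does $T_{ab}-T_{ab'}$ for equal arms. Our impossibility results do not assume (\ref{noise}), while all our constructions obey it.

Let $\nabla$, $\Delta$, $\dv$ and $\curl$ act on the unit sphere of directions, whose metric is $\gamma$. Put
\begin{equation}
\G f=\nabla\nabla f-\tfrac12\gamma\Delta f,\qquad(\st a)_{ij}=\varepsilon_{ikl}n_{k}a_{lj},\qquad\Lambda=\Delta(\Delta+2).
\end{equation}
For $e^{+}=\hat\theta\hat\theta-\hat\phi\hat\phi$ and $e^{\times}=\hat\theta\hat\phi+\hat\phi\hat\theta$ one has $\st e^{+}=e^{\times}$ and $\st e^{\times}=-e^{+}$. By the completeness of the tensor harmonics \cite{Thorne,Gair}, there are unique orthogonal decompositions
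\begin{equation}
a=\G\alpha+\st\G\beta,\qquad D=\G\Phi+\st\G\Psi ,
\end{equation}
in which the scalars contain only multipoles $l\ge2$. On these multipoles $\Lambda$ is invertible. Since $\dv\G f=\frac12\nabla(\Delta+2)f$ and $\dv\st\G f=n\times\dv\G f$,
\begin{equation}
D_{E}\equiv\dv\dv D=\tfrac12\Lambda\Phi,\qquad D_{B}\equiv\curl\dv D=\tfrac12\Lambda\Psi .\label{scalars}
\end{equation}
The electric and magnetic response functions are defined by
\begin{equation}
H_{E}=e:\G\Phi,\qquad H_{B}=e:\st\G\Psi,\qquad H=H_{E}+H_{B}.\label{split}
\end{equation}

This division has a direct meaning in terms of the radial components of the curvature, which play the role of Debye potentials \cite{CM}. From $\G\,\ee^{-i\omega n\cdot x}=-\omega^{2}(xx)^{TT}\ee^{-i\omega n\cdot x}$ and two integrations by parts,
\begin{equation}
\begin{pmatrix}x\cdot E\cdot x\\ x\cdot B\cdot x\end{pmatrix}
=-\frac14\int\begin{pmatrix}\Lambda\alpha\\ \Lambda\beta\end{pmatrix}\ee^{-i\omega(t+n\cdot x)}\,d\Omega .
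\end{equation}
The Fourier transform is injective, so $x\cdot E\cdot x\equiv0$ exactly when $\alpha=0$, and $x\cdot B\cdot x\equiv0$ exactly when $\beta=0$. Every wave is the sum of one wave of each kind. Thus (\ref{split}) is the only linear division of the signal whose electric part vanishes whenever $x\cdot E\cdot x\equiv0$ and whose magnetic part vanishes whenever $x\cdot B\cdot x\equiv0$. Like any multipole expansion, it depends on the position of the observer. It does not depend on the gauge, and it does not require long wavelengths.

\section{The response function for the magnetic contribution at all frequencies}

We first compute the scalars (\ref{scalars}). At a point of a link put $q=-i\omega x$ and
\begin{equation}
\begin{gathered}
\mu=n\cdot u,\qquad\nu=n\cdot q,\qquad\sigma=\nabla\mu\cdot\nabla\nu=u\cdot q-\mu\nu,\\
\tau=n\cdot(\nabla\mu\times\nabla\nu)=n\cdot(u\times q)=i\omega\,n\cdot J .
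\end{gathered}
\end{equation}
One has $\nabla\nabla\mu=-\mu\gamma$, $\nabla\nabla\nu=-\nu\gamma$ and $(uu)^{TT}=\nabla\mu\nabla\mu-\frac12(1-\mu^{2})\gamma$. Hence
\begin{equation}
\dv\big[\ee^{\nu}(uu)^{TT}\big]=\ee^{\nu}\big[(\sigma-2\mu)\nabla\mu-\tfrac12(1-\mu^{2})\nabla\nu\big].
\end{equation}
Take the divergence and the curl of this vector, using $\nabla\sigma=-\nu\nabla\mu-\mu\nabla\nu$ and $(1-\mu^{2})\nabla\nu\cdot\nabla\nu=\sigma^{2}+\tau^{2}$. The result is
\begin{align}
D_{E}&=\big\langle\ee^{\nu}\big[\tfrac12(\sigma^{2}-\tau^{2})-4\mu\sigma+6\mu^{2}-2\big]\big\rangle,\label{DE}\\
D_{B}&=\big\langle\ee^{\nu}\,\tau\,(4\mu-\sigma)\big\rangle .\label{DB}
\end{align}

To recover $H_{B}$ we must invert $\Lambda$. For each link, with $J$ and $u$ held constant, define an operator on functions of $x$ by
\begin{equation}
\mathcal{O}=J^{i}u^{j}\,(4+x^{k}\partial_{k})\,\partial_{i}\partial_{j}+\omega^{2}(u\cdot x)\,J^{i}\partial_{i}.
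\end{equation}
Then $\mathcal{O}\ee^{\nu}=-\omega^{2}(n\cdot J)(4\mu-\sigma)\ee^{\nu}$, so that $D_{B}=-(i/\omega)\langle\mathcal{O}\ee^{\nu}\rangle$. The operator $\mathcal{O}$ commutes with all operations on $n$. Therefore
\begin{equation}
H_{B}=-\frac{2i}{\omega}\langle\mathcal{O}\psi\rangle,\qquad\psi=e:\st\G f,\qquad f=\Lambda^{-1}\ee^{-i\omega n\cdot x},
\end{equation}
where $\Lambda^{-1}$ discards the multipoles $l=0,1$. The function $\psi$ is smooth in $\omega x$.

Put $\kappa=\omega|x|$, $\hat x=x/|x|$ and $w=n\cdot\hat x$. For fixed $x$ the function $f$ depends only on $w$, and
\begin{equation}
\G f=f''\,(\hat x\hat x)^{TT},\qquad\Lambda f=\big[(1-w^{2})^{2}f''\big]'' .
\end{equation}
The discarded multipoles are linear in $w$, so two more derivatives give
\[
\big[(1-w^{2})^{2}f''\big]''''=-\kappa^{2}\ee^{-i\kappa w}.
\]
Thus $(1-w^{2})^{2}f''=-\kappa^{-2}[\ee^{-i\kappa w}-P(w)]$ with $P$ a cubic. The left side has double zeros at $w=\pm1$, and this fixes
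\begin{equation}
P(w)=\cos\kappa-iw\sin\kappa+\tfrac12(1-w^{2})\big[\kappa\sin\kappa-iw(\sin\kappa-\kappa\cos\kappa)\big].
\end{equation}
Finally $e:\st a=-(\st e):a$. \emph{The magnetic response function of any interferometer, at any frequency, is therefore}
\begin{equation}
\begin{gathered}
H_{B}(n,e)=-\frac{i}{\omega}\sum c\int_{-L/2}^{L/2}\ee^{-i\omega s}\,(\mathcal{O}\psi)(m+su)\,ds,\\
\psi(x)=(\hat x\cdot\st e\cdot\hat x)\,\frac{\ee^{-i\kappa w}-P(w)}{\kappa^{2}(1-w^{2})^{2}} .
\end{gathered}\label{HB}
\end{equation}
The singularities of $\psi$ are removable. The electric response function is the difference of (\ref{H}) and (\ref{HB}).

For the long-wavelength limit, put $R=\max|x_{a}|$ and $\eta=\omega R$, and keep the weights bounded. Since $\psi=\omega^{2}\,x\cdot\st e\cdot x/24+O(\kappa^{3})$,
\begin{equation}
H_{B}=-\frac{i\omega}{3}\,K:\st e+O(\eta^{2}R),\qquad K_{ij}=\sum cL\,J_{(i}u_{j)} .\label{low}
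\end{equation}
A plane wave has $B=-\frac12\omega^{2}\st h$, so the leading magnetic signal is $\frac23K:\int B\,dt$.

Eq.~(\ref{low}) can be checked independently. The first-order term of (\ref{H}) is $-\frac{i\omega}{2}\sum cL(u\cdot e\cdot u)(n\cdot m)$, and
\begin{equation}
(u\cdot e\cdot u)(n\cdot m)=e_{ij}n_{k}\,u^{(i}u^{j}m^{k)}+\tfrac23\,(m\times u)\cdot\st e\cdot u .\label{identity}
\end{equation}
The totally symmetric term is an electric octupole, and the other term reproduces (\ref{low}).

For a Michelson interferometer with its beam-splitter at the observer and arms $u=\hat{\mathbf x}$, $v=\hat{\mathbf y}$ (bold letters denote the coordinate axes), the first-order term of $H/2L$ is
\[
-\tfrac{i}{4}\omega L\,\big[(n\cdot u)(u\cdot e\cdot u)-(n\cdot v)(v\cdot e\cdot v)\big].
\]
For the $+$ and $\times$ polarizations this is, respectively,
\begin{equation}
\begin{gathered}
-\tfrac{i}{4}\omega L\sin\theta\,(\cos\phi-\sin\phi)\big[\cos^{2}\theta+\tfrac12(1+\cos^{2}\theta)\sin2\phi\big],\\
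\tfrac{i}{4}\omega L\sin\theta\cos\theta\,\sin2\phi\,(\cos\phi+\sin\phi).
\end{gathered}
\end{equation}
These are the ``magnetic'' patterns of \cite{Corda}, apart from a factor $-\frac14\sin\theta$ which is missing from the second one there. Both arms have $J=0$, so these patterns are electric octupoles, in agreement with \cite{Gair}. The first-order effect which measures $B_{ij}$ is the second term of (\ref{identity}), and a different instrument is needed to see it.

\section{Analysis of purely electric and purely magnetic interferometers}

Fix any $\omega>0$. We ask whether the weights can be tuned so that $H_{B}$, or $H_{E}$, vanishes over the whole sky. To exclude trivial cancellations, cut each link at every mass which lies on it, absorbing the delays in the weights. Then merge identical links and drop those of zero weight. We call the result \emph{reduced}, and suppose that at least one link remains.

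We shall prove that \emph{if a reduced interferometer has a link with $J\neq0$, then $D_{E}$ and $D_{B}$ are linearly independent functions of $n$.}

With $\zeta_{\pm}=\sigma\mp i\tau$, eqs.~(\ref{DE}) and (\ref{DB}) give
\[
D_{E}\pm iD_{B}=\big\langle\ee^{\nu}\big(\tfrac12\zeta_{\pm}^{2}-4\mu\zeta_{\pm}+6\mu^{2}-2\big)\big\rangle .
\]
Along a link $d\zeta_{\pm}/ds=-i\omega(1-\mu^{2})$ and $d(\nu-i\omega s)/ds=-i\omega(1+\mu)$. One then verifies by differentiation that
\begin{equation}
\begin{gathered}
D_{E}\pm iD_{B}=\frac{i}{2\omega}\sum c\left[\ee^{-i\omega(s+n\cdot x)}\frac{Z_{\pm}}{1+\mu}\right]_{s=-L/2}^{s=L/2},\\
Z_{\pm}=\tfrac12\zeta_{\pm}^{2}-(1+3\mu)\zeta_{\pm}+(3\mu-1)(1+\mu).
\end{gathered}
\end{equation}

Suppose that $A_{+}(D_{E}+iD_{B})+A_{-}(D_{E}-iD_{B})\equiv0$ with constants $A_{\pm}$. Collecting the terms which belong to each mass,
\begin{equation}
\sum_{a}\ee^{-i\omega n\cdot x_{a}}W_{a}(n)=0,\qquad W_{a}=\sum_{u}j_{a,u}\,\frac{A_{+}Z_{+}+A_{-}Z_{-}}{1+n\cdot u}.\label{nodes}
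\end{equation}
Here $u$ runs over distinct directions and $Z_{\pm}$ is evaluated at $x_{a}$. The coefficient is
\[
j_{a,u}=\frac{i}{2\omega}\big(c_{\rm in}\ee^{-i\omega L_{\rm in}/2}-c_{\rm out}\ee^{i\omega L_{\rm out}/2}\big),
\]
where the two terms come from the links of direction $u$ which enter and leave the mass $a$, if there are any.

After its denominators are cleared, (\ref{nodes}) is a holomorphic identity. It therefore extends from the real sphere to the connected complex sphere $n\cdot n=1$. Take a real unit vector $n_{0}$ which is not parallel to any $x_{a}-x_{b}$, and a complex vector $k\neq0$ with $k\cdot k=k\cdot n_{0}=0$. The line $n=n_{0}+\lambda k$ lies on the complex sphere, and the numbers $k\cdot x_{a}$ are distinct. Exponentials $\ee^{-i\omega\lambda k\cdot x_{a}}$ with distinct exponents are linearly independent over the rational functions of $\lambda$. Hence $W_{a}(n_{0})=0$ for all such $n_{0}$, and each rational function $W_{a}$ vanishes identically.

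Now take a link with $J\ne0$. Among the links on the same line with the same direction $u$, choose the first one, and let $a$ be its starting mass. No link of direction $u$ enters $a$, so $j_{a,u}\neq0$. Choose $k\ne0$ with $k\times u=ik$, which implies $k\cdot k=k\cdot u=0$. On the line $n=-u+\lambda k$ the denominator $1+n\cdot u$ vanishes identically. The other denominators in $W_{a}$ do not, because $1-u\cdot u'>0$ for $u'\neq u$. So $A_{+}Z_{+}+A_{-}Z_{-}$ must vanish on this line. There $\mu=-1$, $\sigma=\lambda\,k\cdot q$ and $\tau=i\sigma$, which gives
\begin{equation}
Z_{+}=2\sigma(\sigma+2),\qquad Z_{-}=0 .
\end{equation}
Since $x_{a}$ is real and not parallel to $u$, we have $k\cdot q\neq0$. Therefore $A_{+}=0$. The same argument with $\bar k$ gives $A_{-}=0$, and the independence is proved.

It follows that, for every reduced interferometer and at every single frequency:
\begin{enumerate}
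\item \emph{$H_{B}\equiv0$ if and only if the line of every link passes through the observer.}
\item \emph{The response to each circular polarization is not identically zero.}
\item \emph{$H_{E}$ is never identically zero.}
\end{enumerate}
In the first statement, ``if'' follows from (\ref{DB}) and is the result of \cite{Gair}, while ``only if'' follows from the independence. For the second, moving the observer only multiplies $H$ by a phase, so we may assume that some $J\ne0$. Blindness to one helicity would mean $D=\pm i\,\st D$, hence $D_{B}=\pm iD_{E}$, which is excluded. The third follows from the independence if some $J\neq0$. Otherwise $H_{E}=H$, which is not zero by the second statement.

In particular, a channel which uses all three sides of a triangle has a magnetic response for every position of the observer.

\section{The number of test masses needed to isolate the magnetic component}

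Although the electric response cannot be cancelled, it may be made small. Fix the positions of $N$ masses and of the observer, allow all links between the masses, and let $\eta\to0$. The weights may depend on $\omega$ in any way, and are normalized by $|c|\le1$. The letter $C$ denotes constants which depend only on the positions. We use the sky average
\begin{equation}
\|H\|^{2}=\int\big(|H(n,e^{+})|^{2}+|H(n,e^{\times})|^{2}\big)\frac{d\Omega}{4\pi}=\|H_{E}\|^{2}+\|H_{B}\|^{2}.
\end{equation}

By (\ref{H}), a side with weight $c$ along $u$ and weight $c'$ along $-u$ contributes
\begin{equation}
\ee^{-i\omega n\cdot m}(u\cdot e\cdot u)\left\{\frac{L}{2}(c+c')\big[1+O(\eta^{2})\big]-\frac{\omega^{2}L^{3}}{24}(c-c')\big[n\cdot u+O(\eta^{2})\big]\right\},\label{side}
\end{equation}
where the remainders do not depend on the weights.

\paragraph{Three masses.}
If all the links lie on one line, and $y$ is a mass on it, then $\ee^{i\omega n\cdot y}H$ is purely electric. Hence
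\begin{equation}
\|H_{B}\|\le\|(1-\ee^{i\omega n\cdot y})H\|\le\eta\|H\| .\label{line}
\end{equation}
For a triangle write $H=H_{1}+H_{2}+H_{3}$, with one term for each side. The six patterns $(u_{i}\cdot e\cdot u_{i})(n\cdot u_{i})^{j}$, $j=0,1$, are linearly independent. Indeed, the two values of $j$ have opposite parity under $n\to-n$. For $n$ in the plane $\theta=\pi/2$ of the triangle and $e=e^{+}$, the patterns are $-\sin^{2}(\phi-\phi_{i})\cos^{j}(\phi-\phi_{i})$. For each $j$, their Fourier coefficients give a Vandermonde system in the three distinct numbers $\ee^{2i\phi_{i}}$.

By (\ref{side}), each $H_{i}$ is a combination of two functions which converge to two of these six patterns as $\eta\to0$. So $\sum\|H_{i}\|\le C\|H\|$ for small $\eta$. Applying (\ref{line}) to each side gives $\|H_{B}\|\le C\eta\|H\|$. Thus, \emph{for $N\le3$, small $\eta$ and all weights,}
\begin{equation}
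\|H_{B}\|\le C\,\eta\,\|H_{E}\| .\label{three}
\end{equation}
No channel of a static triangular detector, including its null channels, is dominated by the magnetic component at long wavelengths.

\paragraph{The electric moments.}
Now let $N\ge4$, and use units with $R=1$. For $l\ge2$ define
\begin{equation}
Q_{l}(k)=\sum c\int(u\cdot k)^{2}(x\cdot k)^{l-2}\,ds .
\end{equation}
Let $k$ be a complex null vector, $k\cdot k=0$, with $k\cdot\bar k=1$. By orthogonality, the integral
\[
I_{l}=\int D:\G(k\cdot n)^{l}\,d\Omega=l(l-1)\int(k\cdot D\cdot k)(k\cdot n)^{l-2}\,d\Omega
\]
is bounded by $C\|H_{E}\|$. Expand $\ee^{-i\omega n\cdot x}$ in (\ref{D}). The term of order $j$ contains
\[
\int\big[k\cdot(uu)^{TT}\cdot k\big](k\cdot n)^{l-2}(x\cdot n)^{j}\,d\Omega .
\]
This is an $O(3)$-invariant polynomial of degrees $2$, $l$ and $j$ in $u$, $k$ and $x$, hence a polynomial in their scalar products. As $k\cdot k=0$, it vanishes for $j<l-2$, and for $j=l-2$ it is a multiple of $(u\cdot k)^{2}(x\cdot k)^{l-2}$. The multiple is not zero, because for $u=x=\bar k$ the integrand is positive almost everywhere. So $I_{l}$ is a nonzero constant times $\eta^{l-2}[Q_{l}(k)+O(\eta)]$, and
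\begin{equation}
|Q_{l}(k)|\le C\big(\eta^{2-l}\|H_{E}\|+\eta\big),\qquad 2\le l\le N-1.\label{Qbound}
\end{equation}

\paragraph{The geometric step.}
We claim that \emph{if $Q_{2},\dots,Q_{N-1}$ vanish on the null cone, then $K=0$.} The cone is invariant under conjugation, so it is enough to consider real weights. Regard them as tensions, which produce the forces
\[
F_{a}=\sum_{\text{links entering }a}c\,u-\sum_{\text{links leaving }a}c\,u .
\]
For every vector field $\xi$,
\begin{equation}
\sum_{a}F_{a}\cdot\xi(x_{a})=\sum c\int u^{i}u^{j}\partial_{i}\xi_{j}\,ds .\label{work}
\end{equation}
Translations and rotations show that the total force and the total torque are zero. The choice $\xi=x\times Yx$, with $Y$ a symmetric matrix, gives
\begin{equation}
K:Y=-\sum_{a}F_{a}\cdot(x_{a}\times Yx_{a}).\label{KF}
\end{equation}
The choice $\xi=k\,(k\cdot x)^{j}$ turns the hypothesis into
\begin{equation}
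\sum_{a}(F_{a}\cdot k)(x_{a}\cdot k)^{j}=0,\qquad0\le j\le N-2,\quad k\cdot k=0 .\label{moments}
\end{equation}

If all the forces vanish, then $K=0$ by (\ref{KF}), so suppose that they do not. By (\ref{moments}), the sum $\sum_{b}(F_{b}\cdot k)\,g(x_{b}\cdot k)$ has the same value $A(k)$ for all monic polynomials $g$ of degree $N-1$. Taking $g(t)=\prod_{b\ne a}(t-x_{b}\cdot k)$,
\begin{equation}
A(k)=(F_{a}\cdot k)\prod_{b\neq a}\big[(x_{a}-x_{b})\cdot k\big]\qquad\text{for every }a.\label{A}
\end{equation}
A nonzero real linear form has two simple zeros on the projective null conic, and forms which are not proportional have no common zero. Hence $A\not\equiv0$, no $F_{a}$ is zero, and the $N$ products in (\ref{A}) have the same linear factors up to constants. They agree on the cone, so (\ref{A}) holds for all $k$, null or not.

Suppose first that the masses are collinear, $x_{a}=y+t_{a}v$. Then (\ref{A}) shows that the forces are parallel, $F_{a}=\varphi_{a}F$. Eq.~(\ref{moments}) gives $\sum\varphi_{a}t_{a}^{j}=0$ for $j=0,1,2$, since $N\ge4$. The field in (\ref{KF}) is quadratic, so $K=0$.

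Suppose instead that the masses are not collinear. Project them and the forces on a generic plane, so that the points remain distinct and not collinear and the forces remain nonzero. The total force and torque are still zero, and (\ref{A}) holds for real $k$ in the plane. On the unit circle $A$ has exactly $2N$ zeros, counted with multiplicity.

We count these zeros again with the convex hull of the points, in the spirit of the problem of the directions determined by a planar set \cite{Ungar}. Let the hull have $V$ vertices, and let $N_{b}$ of the points lie on its boundary. The outward normals of the edges cut the circle into $V$ arcs, one for each vertex and each shorter than $\pi$.
\begin{itemize}
\item Inside the arc of the vertex $a$, all the factors $(x_{a}-x_{b})\cdot k$ are positive. There $A$ has the sign and the zeros of $F_{a}\cdot k$.
\item At the normal of an edge which contains $r$ points, $A$ has a zero of order $r-1$, or of order $r$ if the force at an end of the edge is parallel to it. In the second case (\ref{A}) shows that the forces at both ends are parallel to it.
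\end{itemize}
Let $V'$ be the number of edges for which the second case occurs. The numbers $r-1$ add up to $N_{b}$. Each $F_{a}\cdot k$ has at most one zero on the closed arc of $a$, and each of the $V'$ edges uses up two of these zeros while adding one to the count. Therefore
\begin{equation}
2N\le N_{b}+V-V' .
\end{equation}
This forces $N_{b}=V=N$ and $V'=0$, and each $F_{a}\cdot k$ must vanish at a point $k_{a}$ inside its arc.

All the zeros of $A$ are then simple, and the $k_{a}$ alternate with the normals of the edges. So $A$ crosses zero in the same sense at every $k_{a}$. This means that $F_{a}=\varphi_{a}k_{a}^{\perp}$, where $\perp$ is the counterclockwise rotation by $\pi/2$ and all the $\varphi_{a}$ have the same sign. The torque about an interior point $y$ of the hull is $\sum\varphi_{a}\,(x_{a}-y)\cdot k_{a}$, and it is not zero because every $(x_{a}-y)\cdot k_{a}$ is positive. This contradiction proves the claim.

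\paragraph{The bound.}
For fixed positions, $K$ and the $Q_{l}$ are linear functions of finitely many weights. The claim therefore implies
\[
|K|\le C\sum_{l=2}^{N-1}\ \sup_{k}|Q_{l}(k)| ,
\]
where $k$ runs over the unit null vectors. We combine this with (\ref{low}) and (\ref{Qbound}) and restore $R$. \emph{For $N\ge4$, small $\eta$ and all weights with $|c|\le1$,}
\begin{equation}
\|H_{B}\|\le C\big(\eta^{4-N}\|H_{E}\|+\eta^{2}R\big).\label{main}
\end{equation}

For an integer $p\ge1$, call an interferometer with bounded weights a \emph{magnetometer of order $p$} if $\|H_{B}\|/(\eta R)$ stays away from zero and $\|H_{E}\|=O(\eta^{p})\|H_{B}\|$ as $\eta\to0$. By (\ref{low}), the first condition asks for the largest possible order of the magnetic signal. Eqs.~(\ref{three}) and (\ref{main}) show that \emph{a magnetometer of order $p$ has at least $p+4$ masses}, wherever the observer is placed and even with perfect clocks. They also show that with four masses $\|H_{E}\|/\|H_{B}\|$ can tend to zero only if $\|H_{B}\|=O(\eta^{2}R)$.

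\section{The response functions of the minimal magnetic interferometers}

In a round trip $c+c'=2+O(\eta^{2})$ and $c-c'=O(\eta)$. Consider a combination of round trips whose coefficients are constant up to $O(\eta^{2})$, and compute $Q_{2}$, $Q_{3}$ and $K$ with the weights at $\omega=0$. If $Q_{2}$ and $Q_{3}$ vanish for all $k$, then (\ref{side}) and (\ref{identity}) give
\begin{equation}
H=-\frac{i\omega}{3}K:\st e+O(\eta^{2}R).\label{pure}
\end{equation}
If also $K\neq0$, comparison with (\ref{low}) shows that the combination is a magnetometer of order one.

\paragraph{Five masses.}
Put the mass $0$ at the origin. Put the masses $1,2,3,4$ in the plane $z=0$, at distance $L$ from it and at the azimuths $0$, $\pi/3$, $2\pi/3$, $\pi$. Add the outputs of four equal-arm Michelson interferometers:
\begin{equation}
S_{5}=(T_{10}-T_{12})+(T_{20}-T_{23})+(T_{30}-T_{32})+(T_{40}-T_{43}).
\end{equation}
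The arms have three directions, $u_{0}=\hat{\mathbf x}$ and $u_{\pm}=(\pm\hat{\mathbf x}+\sqrt3\,\hat{\mathbf y})/2$. In each direction the coefficients add up to zero, so $Q_{2}=0$. The sums of coefficient times midpoint in these directions are $d_{0}=-\sqrt3L\,\hat{\mathbf y}$ and $d_{\pm}=\pm L\,\hat{\mathbf x}$. Hence
\begin{equation}
\begin{gathered}
Q_{3}=2L^{2}\big\{-\sqrt3\,k_{x}^{2}k_{y}+k_{x}\big[(u_{+}\cdot k)^{2}-(u_{-}\cdot k)^{2}\big]\big\}=0,\\
K:Y=2L\sum_{i=0,\pm}(d_{i}\times u_{i})\cdot Y\cdot u_{i}=3\sqrt3\,L^{2}\,Y_{xz}.
\end{gathered}
\end{equation}
Thus $S_{5}$ is a magnetometer of order one. To leading order its signal and its response functions are
\begin{equation}
\begin{gathered}
S_{5}=2\sqrt3\,L^{2}\int B_{xz}\,dt,\\
H^{+}=-i\sqrt3\,\omega L^{2}\sin\theta\sin\phi,\qquad H^{\times}=-i\sqrt3\,\omega L^{2}\sin\theta\cos\theta\cos\phi .
\end{gathered}
\end{equation}
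The peak response is a fraction $\sqrt3\,\omega L/2$ of the peak response $2L$ of a right-angle Michelson interferometer. At $1$~kHz this is about $7\%$ for the arms of LIGO ($L=4$~km) and $5\%$ for those of Virgo ($L=3$~km). The signal exceeds that of the fixed loops of \cite{Frau}, for the same size, by a factor of order $1/(\omega L)$.

\paragraph{Six masses.}
In the plane $z=0$, take the corners $(\pm L,\pm L/2)$ of a rectangle and the midpoints $(0,\pm L/2)$ of its long sides. At each corner $a$ form the Michelson combination
\[
\omega L\left(\frac{T_{ab}}{\sin\omega L}-\frac{T_{ab'}}{\sin(\sqrt2\,\omega L)}\right),
\]
where $b$ is the nearer midpoint and $b'$ the farther one. Add the two upper corners and subtract the two lower ones. Sides related by $x\to-x$ have opposite coefficients, so $Q_{2}=0$. Moreover
\begin{equation}
\begin{gathered}
Q_{3}=4L^{2}\big\{k_{x}^{2}k_{y}-\tfrac14k_{x}\big[(k_{x}+k_{y})^{2}-(k_{x}-k_{y})^{2}\big]\big\}=0,\\
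K:Y=-6L^{2}\,Y_{xz}.
\end{gathered}
\end{equation}
In (\ref{side}) the terms with $c-c'$ are $O(\eta^{3}R)$, and the others combine in pairs with a factor $\sin(\omega n\cdot m)$. So the remainder in (\ref{pure}) has no second-order term, and
\begin{equation}
H=2i\omega L^{2}(\st e)_{xz}+O(\eta^{3}R).
\end{equation}
The first term is purely magnetic. This is a magnetometer of order two, again with the least possible number of masses.

\paragraph{Four masses.}
The last term of (\ref{main}) cannot be dropped. Put the masses $1,2,3,4$ at $\frac L2(-1,-1)$, $\frac L2(1,1)$, $\frac L2(1,-1)$, $\frac L2(-1,1)$. On each side of the crossed loop $1\to2\to3\to4\to1$, of length $L'$, give weight $1/\cos(\omega L'/2)$ to the forward link and the opposite weight to the backward link. This combination satisfies (\ref{noise}). Since
\[
(k_{x}+k_{y})^{3}+(k_{y}-k_{x})^{3}-2k_{y}^{3}=6k_{x}^{2}k_{y},
\]
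eq.~(\ref{side}) gives its response as $-\frac16\omega^{2}L^{3}(e_{xx}n_{y}+2e_{xy}n_{x})+O(\eta^{3}R)$. Now add
\[
\tfrac{i}{2}\omega L\,\big[(T_{24}-T_{23})+(T_{32}-T_{31})\big],
\]
whose response is $\frac12\omega^{2}L^{3}e_{xx}n_{y}+O(\eta^{3}R)$. By (\ref{identity}) the total is
\begin{equation}
H=-\tfrac13\omega^{2}L^{3}(\st e)_{xz}+O(\eta^{3}R).
\end{equation}
The magnetic part dominates, with the largest order of signal that (\ref{main}) allows for $N=4$.

\paragraph{Any order.}
Let $M=p+2\ge3$, and put $2M$ masses at the vertices
\[
x_{j}^{\pm}=\big(\rho\cos(2\pi j/M),\ \rho\sin(2\pi j/M),\ \pm b\big)
\]
of a regular prism. Use both links on each diagonal of the side faces, with weight $+1$ on the diagonals $x_{j}^{+}x_{j+1}^{-}$ and $-1$ on the diagonals $x_{j}^{+}x_{j-1}^{-}$. All $4M$ links have the same length $L$, and (\ref{noise}) holds. They contribute equally to
\begin{equation}
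K_{zz}=-\frac{8Mb\rho^{2}}{L}\sin\frac{2\pi}{M}\neq0 .
\end{equation}

Each of the $M+1$ mirror planes of the prism reverses all the weights, so $D_{E}$ is odd under these reflections. Its multipole of order $l$ is then a homogeneous polynomial of degree $l$ which vanishes on $M+1$ planes, and it is zero for $l\le M$. On the other hand, the term of order $j$ in the Taylor series of $\ee^{-i\omega n\cdot x}$ enters (\ref{D}) through a constant tensor of rank $j+2$, and contributes only to $l\le j+2$. Hence $H_{E}$ is an orthogonal projection of the remainder after the order $M-2$. The polarization factor obeys $(u\cdot e^{+}\cdot u)^{2}+(u\cdot e^{\times}\cdot u)^{2}\le1$, and so at every frequency
\begin{equation}
\|H_{E}\|\le2ML\,\frac{\eta^{M-1}}{(M-1)!}.
\end{equation}
Together with (\ref{low}), this shows that the prism is a magnetometer of order $p$. The least number $N(p)$ of masses in a magnetometer of order $p$ therefore satisfies
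\begin{equation}
N(1)=5,\qquad N(2)=6,\qquad p+4\le N(p)\le2p+4 .
\end{equation}

\section{Conclusions}

The magnetic response function of an arbitrary interferometer with free masses has been obtained at all frequencies, in a form which is fixed by the curvature and by the position of the observer. It vanishes exactly when all the links point at the observer. The electric response never vanishes, and neither does the response to either helicity.

The first-order Michelson term of \cite{BG,Corda} is an electric octupole, but an effect of the same order which measures $B_{ij}$ exists and can be isolated. Five masses are necessary and sufficient for this, and six for an electric contamination of relative order $\eta^{2}$. With four masses the magnetic part can dominate only at second order, and with three it cannot dominate at long wavelengths.

For $p\ge3$ we have determined $N(p)$ only within a factor of two. All the results concern linearized waves and masses at relative rest, so they do not restrict schemes which use relative velocities, such as that of \cite{ER}. Noise sources other than the lasers have not been considered.

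\begin{thebibliography}{99}
\bibitem{BG} D. Baskaran and L. P. Grishchuk, Class. Quantum Grav. \textbf{21}, 4041 (2004), arXiv:gr-qc/0309058.
\bibitem{Corda} C. Corda, \emph{The importance of the ``magnetic'' components of gravitational waves in the response functions of interferometers}, arXiv:gr-qc/0702080 (2007).
\bibitem{RRW} M. Rakhmanov, J. D. Romano and J. T. Whelan, Class. Quantum Grav. \textbf{25}, 184017 (2008), arXiv:0808.3805.
\bibitem{CM} W. B. Campbell and T. Morgan, \emph{Debye potentials for the gravitational field}, Physica \textbf{53}, 264 (1971).
\bibitem{Thorne} K. S. Thorne, Rev. Mod. Phys. \textbf{52}, 299 (1980).
\bibitem{Gair} J. Gair, J. D. Romano, S. Taylor and C. M. F. Mingarelli, Phys. Rev. D \textbf{90}, 082001 (2014), arXiv:1406.4664.
\bibitem{Romano} J. D. Romano, S. R. Taylor, N. J. Cornish, J. Gair, C. M. F. Mingarelli and R. van Haasteren, Phys. Rev. D \textbf{92}, 042003 (2015), arXiv:1505.07179.
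\bibitem{Frau} J. Frauendiener, \emph{Gravitational waves and the Sagnac effect}, arXiv:1808.08653 (2018).
\bibitem{ER} R. Ebadi and S. Rajendran, \emph{Low frequency gravitational wave detection with gravito-magnetism}, arXiv:2609.35962 (2026).
\bibitem{CD} I. Ciufolini and M. Demia\'nski, Phys. Rev. D \textbf{34}, 1018 (1986).
\bibitem{CK} Y. Chen and S. Kawamura, Phys. Rev. Lett. \textbf{96}, 231102 (2006).
\bibitem{TD} M. Tinto and S. V. Dhurandhar, Living Rev. Relativ. \textbf{24}, 1 (2021).
\bibitem{Ungar} P. Ungar, J. Combin. Theory Ser. A \textbf{33}, 343 (1982).
\end{thebibliography}

\end{document}
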